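\documentclass{article}
\usepackage[a4paper,margin=.8in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem*{restated}{Theorem 1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Weak Contractivity of Reaction Networks from a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duvall, Al-Radhawi, Jatkar and Sontag proved that a reaction network is weakly
contractive when its stoichiometric matrix has a certain factorization $PND$ and
its reactions form a strongly connected graph. We give a short, self-contained
proof of their theorem. One differential inequality settles the case in which $N$
has at most two nonzero entries per row, and the adjoint equation converts this
into the case of at most two per column. The proof uses no cones, monotone systems
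theory or polytope geometry. It also shows that a positive equilibrium attracts
its whole stoichiometric compatibility class at an exponential rate.
\end{abstract}

\section{Introduction}

Reaction networks describe binding, phosphorylation, electron transport and many
other processes in chemistry and cell biology. The reactions in such a model are
usually better known than their rates, so one looks for conclusions that depend
on the network alone. A central question is whether trajectories with the same
conserved quantities approach one another.

Two methods have been particularly successful. One finds a partial order that the
flow preserves \cite{ADS,BM,DB}. The other finds a norm or a piecewise linear
function that does not increase, as was done for compartmental systems
\cite{MKO}, electron transfer networks \cite{BB} and wider classes
\cite{AA,BG14}. Duvall, Al-Radhawi, Jatkar and Sontag \cite{DAJS} linked the two
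methods, and identified a class of networks, containing those of
\cite{ADS,BM,DB}, for which the distance between trajectories strictly decreases.
Their proof adds a dummy species and constructs a polyhedral cone in each of three
cases. It then verifies strong monotonicity face by face and recovers a norm from
a section of the cone.

Another route is to prove non-expansivity first and obtain strictness from a
general theorem. Duvall \cite{Duv} gives such a theorem for networks with a
strongly connected reaction graph. His argument uses closure operations on cones
and unit balls, supporting hyperplanes, and a criterion of Hirsch and Smith for
strong monotonicity. Al-Radhawi, Angeli and Sontag \cite{AAS} derive
non-expansivity from a piecewise linear Lyapunov function. Under further
hypotheses they obtain strict contraction on positive compact sets, in a rescaled
norm that may depend on the set.

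In this work we prove the theorem of \cite{DAJS} directly. A single estimate gives
non-expansivity and strictness together, and the only outside facts we use are
the basic properties of ordinary differential equations.

\subsection{The class of networks}

We use the matrix classes of \cite{DAJS}. A matrix with entries in $\{-1,0,1\}$
belongs to $S$ if none of its columns has more than two nonzero entries, and to
$S^\top$ if none of its rows does. Put $\mathcal N=S\cup S^\top$. A real matrix
belongs to $\mathcal P$ if its columns are nonzero and have disjoint supports, and
to $\mathcal D$ if it is diagonal with positive diagonal. The remaining terms and
the standing assumptions are given in Section~\ref{sec:background}.

For $N\in\mathcal N$, define a norm on $\im N$ by
\begin{equation}\label{eq:norm}
|z|_N=\begin{cases}
\min\{\|w\|_\infty : Nw=z\} & \text{if } N\in S^\top,\\
\|z\|_1 & \text{if } N\in S.
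\end{cases}
\end{equation}
The first expression is the quotient of the maximum norm by $\ker N$. If $N$ lies
in both classes, either expression may be used. Matrices in $\mathcal P$ are
injective, so $\|Pz\|=|z|_N$ defines a norm on $\im(PND)=P(\im N)$.

\begin{thm}\label{thm:main}
Every non-catalytic network with a strongly connected $\mathcal{RI}$-graph and
stoichiometric matrix $\Gamma=PND$, where $P\in\mathcal P$, $N\in\mathcal N$ and
$D\in\mathcal D$, is weakly contractive. More precisely, for any admissible
kinetics, let $x(t)$ and $y(t)$ be distinct trajectories in one stoichiometric
compatibility class, with $x(0)$ positive. Then $\|x(t)-y(t)\|$ is strictly
decreasing on $[0,\infty)$, where $\|Pz\|=|z|_N$.
\end{thm}

The first assertion is Theorem~1 of \cite{DAJS}. Here is the plan of the proof.
Writing $x-y=Pz$ gives a linear equation $\dot z=-NV(t)z$, in which each nonzero
entry of $V$ has the sign of the corresponding entry of $N^\top$
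(Lemma~\ref{lem:difference}). There are two cases.
\begin{enumerate}
\item If $N\in S^\top$, write $z=Nw$ with $\dot w=-VNw$. A maximum principle shows
that $\|w\|_\infty$ strictly decreases (Lemma~\ref{lem:max}).
\item If $N\in S$, the adjoint of the equation for $z$ has the same form as the
equation for $w$, so the same lemma applies (Theorem~\ref{thm:linear}).
\end{enumerate}

The ingredients have a history. Up to scale, the norms \eqref{eq:norm} are those
that the cones of \cite{DAJS} produce. The variable $w$ is a difference of
reaction coordinates \cite{ADS}, and its equation is of the type studied in signed
consensus dynamics \cite{Alt,PMC}; a connection between reaction networks and
consensus appears in \cite{AA}. Lemma~\ref{lem:max} follows the classical pattern
of a strong maximum principle \cite{PW}. Transposing the stoichiometric matrix is
known to dualize polyhedral Lyapunov functions \cite{BG22} and cones \cite{Duv},
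much as Markov chains are dual to averaging systems \cite{DSBV}. Our contribution
is to combine these ideas so that the \emph{strict} inequality is proved once,
with no case distinction on the rank or sign structure of $N$, and then survives
transposition.

\subsection{Two examples}\label{sec:examples}

Consider first the futile cycle
\[
X+E\to XE\to Y+E,\qquad Y+F\to YF\to X+F .
\]
Each species occurs in two reactions, so we can take $N=\Gamma\in S^\top$ and let
$P$ and $D$ be identity matrices. The $\mathcal{RI}$-graph contains a cycle through
all four reactions. The kernel of $\Gamma$ is spanned by $(1,1,1,1)$, and therefore
$\|\Gamma w\|=\frac12(\max_j w_j-\min_j w_j)$.

Next consider an electron transfer network \cite{BB}, with one reaction
$B_k+A_l\rightleftharpoons A_k+B_l$ for each edge $kl$ of a connected graph. Let
column $k$ of $P$ have entry $1$ at $A_k$ and $-1$ at $B_k$. Then $\Gamma=PN$, where
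$N\in S$ is an oriented incidence matrix of the graph. The distance that decreases
is $\sum_k|x_{A_k}-y_{A_k}|$.

\subsection{Paper structure}

Section~\ref{sec:background} fixes the setting. Section~\ref{sec:linear} proves the
maximum principle and deduces a theorem on linear systems, which is applied to
networks in Section~\ref{sec:proof}. Section~\ref{sec:convergence} records two
consequences that are not needed for Theorem~\ref{thm:main}.

\section{Background and Notation}\label{sec:background}

A vector is \emph{positive} if all its entries are. A network with $n$ species and
$m$ reactions is given by an $n\times m$ \emph{stoichiometric matrix} $\Gamma$,
together with a choice of which reactions are reversible. Networks are
\emph{non-catalytic}, meaning that no species is both a reactant and a product of
one reaction. Thus species $i$ is a reactant of reaction $j$ when $\Gamma_{ij}<0$
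and a product when $\Gamma_{ij}>0$. The \emph{stoichiometric compatibility
classes}, or simply \emph{classes}, are the sets
$(a+\im\Gamma)\cap\R^n_{\ge0}$ with $a\in\R^n_{\ge0}$.

\begin{define}
Species $i$ \emph{acts on} reaction $j$ if it is a reactant of $j$, or if $j$ is
reversible and $i$ is a product of $j$. The \emph{$\mathcal{RI}$-graph} has the
reactions as vertices, with an edge $l\to j$ whenever some species $i$ with
$\Gamma_{il}\ne0$ acts on $j$.
\end{define}

\subsection{Reaction Network Kinetics}

Concentrations evolve by $\dot x=\Gamma R(x)$, with flow $\phi_t$. We need only the
following part of the standing assumptions of \cite[Section~2.1]{DAJS}. Kinetics
satisfying (A1) and (A2) are called \emph{admissible}.
\begin{itemize}
\item[(A1)] $R$ is $C^1$ on a neighborhood of $\R^n_{\ge0}$, and solutions starting
in $\R^n_{\ge0}$ exist and stay there for all $t\ge0$.
\item[(A2)] At positive points, $\Gamma_{ij}\,\partial R_j/\partial x_i<0$ if $i$
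acts on $j$, and $\partial R_j/\partial x_i=0$ otherwise.
\item[(A3)] Each species acts on at least one reaction.
\end{itemize}
Every class is forward invariant, and distinct trajectories never meet, by
uniqueness of solutions. We also recall a standard fact.

\begin{lem}\label{lem:positive}
If $x(0)$ is positive, then so is $x(t)$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $f=\Gamma R$. Invariance of the orthant gives $f_i\ge0$ on the face $x_i=0$.
During a bounded time interval the trajectory stays in a box $[0,b]^n$, on which
$f_i$ has some Lipschitz constant $L$. Hence $\dot x_i\ge-Lx_i$, and
$x_i(t)\ge e^{-Lt}x_i(0)>0$.
\end{proof}

\subsection{Contractivity}

\begin{define}
A system is \emph{weakly contractive} on a set, for a given norm, if the distance
between any two distinct trajectories starting there is strictly decreasing in
time. It is \emph{non-expansive} if that distance is nonincreasing. A network is
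\emph{weakly contractive} if, for all admissible kinetics, the system is weakly
contractive in some norm on the relative interior of each class that contains a
positive point.
\end{define}

The relative interior of such a class consists of positive points, since each of
its points is a convex combination, with nonzero weights, of a positive point and
a point of the class. So the second assertion of Theorem~\ref{thm:main} implies
the first.

The restriction to classes containing a positive point is implicit in
\cite{DAJS}, where the argument takes place in the open orthant, and it is
necessary. In the futile cycle of Section~\ref{sec:examples}, a class with
$E=XE=F=YF=0$ is a segment of equilibria. For classes in the boundary of the
orthant we prove non-expansivity in Corollary~\ref{cor:convergence}.

\section{A Maximum Principle and Its Dual}\label{sec:linear}

In this section $N$ is a $p\times m$ matrix with entries in $\{-1,0,1\}$, and
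$V(t)$ is an $m\times p$ matrix that is continuous on $[0,T]$, where $T>0$. We use
a bipartite graph of the kind considered in \cite{BM}.

\begin{define}
The vertices of $G_{N,V}$ are the rows $k$ and the columns $j$ of $N$. There is an
edge $j\to k$ if $N_{kj}\neq0$, and an edge $k\to j$ if $V_{jk}\not\equiv0$. The
pair $(N,V)$ is \emph{irreducible} if $G_{N,V}$ is strongly connected and
$N_{kj}V_{jk}(t)>0$ on $[0,T]$ for every edge $k\to j$.
\end{define}

\begin{lem}\label{lem:max}
Let $(N,V)$ be irreducible with $N\in S^\top$. If $\dot w=-VNw$ and $Nw(0)\ne0$,
then $\|w(T)\|_\infty<\|w(0)\|_\infty$.
\end{lem}

\begin{proof}
Suppose that $\|w(T)\|_\infty\ge\|w(0)\|_\infty$. Then the maximum $M$ of
$\|w\|_\infty$ on $[0,T]$ is attained at some time $\tau>0$. Put $z=Nw$ and
$g_j=M^2-w_j^2\ge0$.

If $N_{kj}\ne0$, then row $k$ has at most one other nonzero entry, so
$(z_k-N_{kj}w_j)^2\le M^2$. Expanding the square gives
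$2N_{kj}w_jz_k\ge z_k^2-g_j$. Since $V_{jk}=|V_{jk}|N_{kj}$,
\[
\dot g_j=\sum_k|V_{jk}|\,2N_{kj}w_jz_k\ \ge\ \sum_k|V_{jk}|\,z_k^2-c\,g_j,
\qquad\text{where } c=\max_{j,t}\sum_k|V_{jk}(t)| .
\]
Multiplying by $e^{ct}$ and integrating, we obtain
\begin{equation}\label{eq:key}
e^{c\tau}g_j(\tau)\ \ge\ \int_0^\tau e^{ct}\sum_k|V_{jk}(t)|\,z_k(t)^2\,dt .
\end{equation}

Call column $j$ \emph{tight} if $|w_j(\tau)|=M$. At least one column is tight. Let
$l\to k\to j$ be a path with $j$ tight. By \eqref{eq:key}, $z_k$ vanishes on
$[0,\tau]$. If $l\ne j$, then $z_k=\pm w_j\pm w_l$, so $l$ is tight as well.
Every row has a directed path to a tight column, and following that path backwards
shows that its $z_k$ vanishes on $[0,\tau]$. Hence $Nw(0)=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:linear}
Let $(N,V)$ be irreducible with $N\in\mathcal N$. If $\dot z=-NVz$ and
$0\ne z(0)\in\im N$, then $|z(T)|_N<|z(0)|_N$.
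\end{thm}

\begin{proof}
\textit{Case 1: $N\in S^\top$.} Choose $w(0)$ with $Nw(0)=z(0)$ and
$\|w(0)\|_\infty=|z(0)|_N$, and solve $\dot w=-VNw$. Then $Nw$ and $z$ solve the
same initial value problem, so $Nw=z$. By Lemma~\ref{lem:max},
\[
|z(T)|_N\le\|w(T)\|_\infty<\|w(0)\|_\infty=|z(0)|_N .
\]

\textit{Case 2: $N\in S$.} We may assume $z(T)\ne0$. Put
$\widetilde V(s)=V(T-s)^\top$. The pair $(N^\top,\widetilde V)$ is irreducible,
because its graph is $G_{N,V}$ with all edges reversed, and $N^\top\in S^\top$. Solve
\[
\dot u=-\widetilde VN^\top u,\qquad u(0)=\operatorname{sgn}z(T)\quad\text{(entrywise)}.
\]
The vector $z(T)$ lies in $\im N$ and $\langle u(0),z(T)\rangle=\|z(T)\|_1>0$, so
$N^\top u(0)\ne0$. Lemma~\ref{lem:max} now gives
$\|u(T)\|_\infty<\|u(0)\|_\infty=1$. The function $\langle u(s),z(T-s)\rangle$ has
derivative $-\langle V^\top N^\top u,z\rangle+\langle u,NVz\rangle=0$, where $V$ and
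$z$ are evaluated at $T-s$. Therefore
\[
\|z(T)\|_1=\langle u(0),z(T)\rangle=\langle u(T),z(0)\rangle
\le\|u(T)\|_\infty\|z(0)\|_1<\|z(0)\|_1 . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to check that the difference of two trajectories obeys an equation of
this kind.

\begin{lem}\label{lem:difference}
Assume the hypotheses of Theorem~\ref{thm:main} on the network. Let $x(t)$ and
$y(t)$ be trajectories in one class, with $x(0)$ positive, and write $x-y=Pz$ with
$z(t)\in\im N$. Then $\dot z=-NVz$ for a matrix $V(t)$ such that $(N,V)$ is
irreducible on every interval $[0,T]$.
\end{lem}

\begin{proof}
With $\partial R$ denoting the Jacobian of $R$, set
\[
J(t)=\int_0^1\partial R\bigl(sx(t)+(1-s)y(t)\bigr)\,ds,\qquad V(t)=-DJ(t)P .
\]
Then $R(x)-R(y)=JPz$, so $P\dot z=PNDJPz$. As $P$ is injective, $\dot z=-NVz$. By
Lemma~\ref{lem:positive}, the point $sx+(1-s)y$ is positive for $s>0$, so $J(t)$ has
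the sign pattern described in (A2).

Let $I_k$ be the support of column $k$ of $P$. For $i\in I_k$ we have
$\Gamma_{ij}=P_{ik}N_{kj}D_{jj}$, and thus
\[
V_{jk}=-D_{jj}\sum_{i\in I_k}J_{ji}P_{ik},\qquad
N_{kj}V_{jk}=-\sum_{i\in I_k}\Gamma_{ij}J_{ji} .
\]
If no species of $I_k$ acts on $j$, the first formula gives $V_{jk}\equiv0$. If some
species of $I_k$ acts on $j$, the second gives $N_{kj}V_{jk}>0$ at all times. This
proves the sign condition and identifies the edges $k\to j$.

An edge $l\to j$ of the $\mathcal{RI}$-graph comes from a species $i$ that acts on
$j$ and has $\Gamma_{il}\ne0$. This species lies in some $I_k$, with $N_{kl}\ne0$, so
$G_{N,V}$ contains the path $l\to k\to j$. Hence all columns lie in one strongly
connected component. Finally, each $I_k$ is nonempty, so by (A3) it contains a
species acting on some reaction $j$. This gives edges $k\to j$ and $j\to k$, so the
component also contains every row.
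\end{proof}

\begin{restated}
For a network as above, let $x(t)$ and $y(t)$ be distinct trajectories in one
class, with $x(0)$ positive. Then $\|x(t)-y(t)\|$ is strictly decreasing. In
particular, the network is weakly contractive.
\end{restated}

\begin{proof}
Let $0\le t_1<t_2$. Since $x(t_1)$ is positive and differs from $y(t_1)$, we may
shift time so that $t_1=0$ and $t_2=T$. Lemma~\ref{lem:difference} and
Theorem~\ref{thm:linear} give
\[
\|x(T)-y(T)\|=|z(T)|_N<|z(0)|_N=\|x(0)-y(0)\| . \qedhere
\]
\end{proof}

\section{Consequences for Convergence}\label{sec:convergence}

Convergence to a positive equilibrium is deduced in \cite{DAJS} from a theorem on
the attractors of non-expansive systems. Theorem~\ref{thm:linear} gives it
directly, with a rate.

\begin{cor}\label{cor:convergence}
Under the hypotheses of Theorem~\ref{thm:main}, the system is non-expansive on every
class. If a class contains a positive equilibrium $\bar x$, then every trajectory
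in that class, including those starting on its boundary, converges to $\bar x$
exponentially.
\end{cor}

\begin{proof}
For the first claim, add $\varepsilon(1,\dots,1)$ to both initial points, apply
Theorem~\ref{thm:main}, and let $\varepsilon\downarrow0$.

For the second, let $B$ be the set of points of the class within distance $r$ of
$\bar x$, where $r>0$ is arbitrary. It is compact and forward invariant. For
$y\in B$, let $V_y$ be the matrix that Lemma~\ref{lem:difference} assigns to the
trajectories $\bar x$ and $\phi_t(y)$, and let $\Phi_y$ be the time-one map of
$\dot z=-NV_yz$ on $\im N$. This linear map depends continuously on $y$, and
$|\Phi_yz|_N<1$ whenever $|z|_N=1$, by Theorem~\ref{thm:linear}. By compactness,
these values are bounded by a single $\theta<1$. Hence
$\|\phi_1(y)-\bar x\|\le\theta\|y-\bar x\|$ on $B$, and so
$\|\phi_t(y)-\bar x\|\le\theta^{\lfloor t\rfloor}\|y-\bar x\|$.
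\end{proof}

\section{Discussion}

Each hypothesis has one role in the proof. The factors $P$ and $D$ preserve the
sign condition on $V$. The bound of two entries per row gives \eqref{eq:key}, strong
connectivity spreads the case of equality through the network, and transposition
exchanges $S$ with $S^\top$. The standing assumption (A3) attaches every row to the
graph, and it cannot be dropped: for the network $X\to Y$, $X\to Z$, two
trajectories with the same initial amount of $X$ keep a constant difference.

The argument gives contractivity without passing through an order on the state
space. It therefore does not recover the monotonicity results of \cite{DAJS}, which
are of independent interest.

\end{document}
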